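\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Toric singularities balanced outside a plane]{Non-commutative crepant resolutions of toric singularities whose weights are balanced outside a plane}
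\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broomhead proved that Gorenstein affine toric threefolds have non-commutative crepant resolutions (NCCRs), and Van den Bergh conjectured the same in every dimension. Call a line in the real divisor class space balanced if the classes of the toric prime divisors lying on it sum to zero. \v{S}penko and Van den Bergh proved the conjecture when all lines are balanced. We prove it whenever the unbalanced lines lie in a plane. There is no condition on the dimension, on the rank of the class group, or on the classes inside the plane. The NCCR comes from a tilting bundle which is assembled from truncated Koszul complexes, and which in general cannot be a sum of line bundles.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $R$ be a normal Gorenstein domain of finite type over $\C$. A \emph{non-commutative crepant resolution} (NCCR) of $R$ is the endomorphism algebra of a non-zero reflexive module, required to be maximal Cohen--Macaulay over $R$ and of finite global dimension \cite{V1}. Using dimer models, Broomhead \cite{Br} constructed an NCCR for each Gorenstein affine toric threefold. Van den Bergh \cite[Conjecture 3.7]{V2} conjectures that the restriction on the dimension can be dropped.

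Let $\Spec R$ be a Gorenstein affine toric variety. Its \emph{weights} are the classes $b_1,\dots,b_n$ of the toric prime divisors in $L=\Cl(R)\otimes\R$. They span $L$ and sum to zero. We call a line through the origin \emph{balanced} if the weights on it sum to zero.

When all lines are balanced, the weights are called quasi-symmetric, and the rank one modules indexed by the lattice points of a zonotope give an NCCR \cite{SV1}. Since the total sum is zero, there cannot be exactly one unbalanced line. The next case is therefore that the unbalanced lines span a plane. Already here modules of rank one are not enough: for the fourfold with weights
\[(3,0),\ (1,1),\ (0,3),\ (-1,0),\ (-3,-3),\ (0,-1)\]
no sum of such modules gives an NCCR \cite{SV1,SV2}. This article settles the case of a plane, for class groups of any rank.

\subsection{Structure of the article and main results}
Our main result is the following.

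\begin{theorem}\label{main}
Let $\Spec R$ be a Gorenstein affine toric variety of any dimension. If the unbalanced lines span a subspace of $L$ of dimension at most two, then $R$ has an NCCR.
\end{theorem}

Thus one may combine an arbitrary quasi-symmetric family of weights with an arbitrary planar family of sum zero, in any relative position. The hypothesis holds whenever at most three lines are unbalanced, and it is automatic if $\dim L\le2$.

\begin{example}
Take the cone over the Cayley sum of a lattice triangle and $s$ lattice segments in $\R^2$. The variety has dimension $s+3$ and class group of rank $s$. The weights belonging to each summand add up to zero, so the segments give opposite pairs and the triangle gives at most three unbalanced lines. The theorem therefore applies for every choice of triangle and segments.
\end{example}

Torus factors of $\Spec R$ can be split off, and the case $\dim L\le1$ is known \cite{V1,To,MS}. So we assume throughout that there is no torus factor and that $\dim L\ge2$. We fix a plane $\Pi\subseteq L$ which is spanned by weights and contains all unbalanced lines.

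In Section 2 we attach a convex polygon in $\Pi$ to each free module of rank one over the Cox ring. We also introduce two half-strips in $\Pi$, one unbounded to the left and one to the right. Section 3 treats the variables with weights outside $\Pi$, and shows that their homological algebra is local with respect to these polygons.

In Section 4 we define truncated Koszul complexes called \emph{caps}. We prove that, modulo the free modules meeting the left half-strip, they form a semiorthogonal sequence. In Section 5 we use this to remove their higher extensions. The key lemma there shows that the resulting complexes only need generators meeting the right half-strip. In Section 6 we deduce the following statement, and from it Theorem \ref{main}.

\begin{theorem}\label{tilt}
Under the assumptions above, the cone of $\Spec R$ has a simplicial subdivision without new rays whose toric Deligne--Mumford stack carries a tilting bundle.
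\end{theorem}

We do not prove Van den Bergh's conjecture in full. Our argument uses planar convexity for the weights in $\Pi$ and symmetry for all the others. It does not cover unbalanced lines spanning a space of dimension three or more.

\subsection{Related results}
Other proofs of Broomhead's theorem are given in \cite{IU,SV2,SV3}. The method of \cite{SV2} works in any dimension if a small stacky resolution has fibres of dimension at most one, and it covers the fourfold above. Theorem \ref{main} puts no bound on the fibres. Further families are treated by Hanihara and Nakajima \cite{HN}, whose introduction surveys the known cases.

The work closest to ours is that of \v{S}penko and Van den Bergh \cite{SV1} and of Halpern-Leistner and Sam \cite{HLS} on quasi-symmetric weights. Lemma \ref{koszul} is the basic observation of \cite{SV1}, and we apply the main theorem of \cite{HLS} to a subtorus of codimension one. Lemma \ref{window} is a weight estimate of the kind used for window categories \cite{HL}. The use of universal extensions to make tilting bundles goes back to \cite{HP} and appears in \cite{SV2}. The derived version in Section 5.1 is the gluing procedure of silting theory \cite{AI,IY}.

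\section{Graded modules and polygons}

This section fixes the notation. Let $S=\C[X_1,\dots,X_n]$ be the Cox ring, graded by $\Z^n$, and let $\mathfrak m=(X_1,\dots,X_n)$. For $w\in\Z^n$ put $\bar w=\sum w_ib_i$, and call $\sum w_i$ the total degree. For a set $I$ of indices, $e_I$ is its indicator vector and $b_I=\sum_{i\in I}b_i$. Let $M$ be the kernel of $\Z^n\to\Cl(R)$. Modulo $M$, only finitely many $w$ have $\bar w$ in a given bounded set.

\subsection{Truncation functors}
Write $P_w$ for the free module generated in degree $w$, and $\C_w=P_w/\mathfrak mP_w$. Let $\cD$ be the derived category of complexes of graded modules whose cohomology in total degrees $\le N$ is finite dimensional for every $N$. Morphisms preserve degrees, and $\cD^{\le0}$ consists of the complexes without cohomology in positive cohomological degrees. Each $Y\in\cD$ has a minimal free resolution. The degrees of its basis elements are the \emph{generators} of $Y$; they are the $w$ with $\RHom(Y,\C_w)\neq0$.

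For $\Sigma\subseteq\Z^n$ there is a unique triangle
\[\tau_\Sigma Y\longrightarrow Y\longrightarrow\sigma_\Sigma Y\]
in which $\tau_\Sigma Y$ has its generators in $\Sigma$ and $\sigma_\Sigma Y$ has no cohomology in the degrees in $\Sigma$. One obtains it by killing that cohomology with free modules, in order of increasing total degree. The functors $\tau_\Sigma$ and $\sigma_\Sigma$ are exact. They preserve $\cD^{\le0}$, and also the property of having no cohomology in total degrees $\le N$. The bar construction lifts them to complexes, so we may take functorial cones of the natural maps between their composites.

We say that $Y$ is \emph{built from} a class of objects if, for every $N$, it is a finite iterated extension of objects of the class and of objects with no cohomology in total degrees $\le N$. Shifts are allowed only when mentioned. This relation is transitive, and it is respected by the truncation functors. Every object is built from the terms of its minimal resolution. If $V$ is perfect, then $\RHom(V,-)$ kills the error terms for large $N$. The phrase \emph{by induction on degree} will mean that we repeat a step which raises total degrees until they exceed $N$.

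If $V$ and $Y$ are perfect, the graded $S$-module $\Ext^r_S(V,Y)$ is noetherian. So for any set of twists of $Y$ there is a map $V\to Y'[r]$, with $Y'$ a finite sum of these twists, through which all such maps factor. We call it a \emph{left approximation}.

\subsection{The polygons}
Number the weights so that $b_1,\dots,b_m$ are the non-zero weights in $\Pi$. We call these indices \emph{planar}, and write $W$ for the set of remaining indices. The planar weights sum to zero. Accordingly $S=S_0\otimes S_1$ and $w=(u,v)$, with $u\in\Z^m$ and $v\in\Z^W$. The notation of Section 2.1 is also used for $S_0$ and $S_1$.

A \emph{flat} is a complement $F$ of $\Pi$ in $L$ which is spanned by weights $b_i$ with $i\in W$. Let $\pi_F\colon L\to\Pi$ be the projection along $F$. Choose rational coordinates $x,y$ on $\Pi$ such that $y$ is non-zero on all non-zero vectors $\pi_F(b_i)$. We call $y$ the \emph{height}. Let $t_1<\dots<t_k$ be the numbers $t$ for which $x+ty$ kills one of these non-zero vectors, and put
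\[\lambda_0=-y,\qquad\lambda_l=x+t_ly\ \ (1\le l\le k),\qquad\lambda_{k+1}=y,\qquad\nu_l=\lambda_l+\lambda_{l+1}\ \ (0\le l\le k).\]
A non-zero vector $c=\pi_F(b_i)$ has \emph{time} $l$ if $\lambda_l(c)=0$. In that case, if $y(c)>0$, then $\lambda_j(c)$ has the sign of $j-l$, and $\nu_j(c)$ is negative for $j<l$ and positive for $j\ge l$. If $y(c)<0$ the signs are reversed.

The zonotope $\nabla=\frac12\sum_{i\in W}[0,b_i]$ is symmetric about the origin, with support function $h(\mu)=\frac12\sum_{i\in W}\max(0,\mu(b_i))$. Fix $\delta\in L$ lying on no rational affine hyperplane, and define
\[Q_w=\{p\in\Pi:\ \bar w-\delta-p\in\nabla\}.\]
This is a compact convex polygon, possibly degenerate or empty, and $Q_{(u,v)}=\bar u+Q_v$. For $\mu\in L^*$ we have
\begin{equation}\label{ineq}
|\mu(\bar w-\delta)-\mu(p)|\le h(\mu)\qquad(p\in Q_w).
\end{equation}

\begin{definition}
Let $\Omega\subseteq\Pi$. A degree $w$ \emph{meets} $\Omega$ if $Q_w\cap\Omega\ne\emptyset$. An object is \emph{generated on} $\Omega$ if all its generators meet $\Omega$. It \emph{vanishes on} $\Omega$ if it has no cohomology in degrees meeting $\Omega$. We write $\tau_\Omega$ and $\sigma_\Omega$ for the functors attached to the set of degrees meeting $\Omega$.
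\end{definition}

\subsection{Two half-strips}
Let $A$ and $B$ be the sets of planar indices whose weights have positive and negative height respectively. Order $A$ by non-decreasing time. Put $\eta=y(b_A)$, $Z_A=\sum_{i\in A}[0,b_i]$, $Z_B=\sum_{i\in B}[0,b_i]$ and $\theta_0=(1,0)$. The \emph{strip} is $\{0\le y\le\eta\}$. It is the union of
\[\Gamma=-Z_B-\R_{\ge0}\theta_0\qquad\text{and}\qquad\Gamma'=Z_A+\R_{\ge0}\theta_0,\]
both of which contain the segment $[0,b_A]$. Let $H_l$ be the half-plane $\{\lambda_l\le\max_\Gamma\lambda_l\}$, and let $\Gamma_l=H_0\cap\dots\cap H_l$. Then $\Gamma_{k+1}=\Gamma$.

\begin{lemma}\label{plane}
\begin{enumerate}
\item Let $p\in H_l\setminus H_{l+1}$, and let $I$ be a set of planar indices with $\nu_l(b_i)<0$. Then $p+b_I\in\Gamma_l$.
\item Let $p\notin\Gamma'$, and let $p'\in p+Z_A$ have height $\eta$. Then $p'+b_J\in\Gamma$ for all $J\subseteq B$.
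\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=-\sum b_i$, summed over the $i\in B$ with $\nu_l(b_i)<0$. This point maximises both $\lambda_l$ and $\lambda_{l+1}$ on $\Gamma$, so $\lambda_l(p-q)\le0<\lambda_{l+1}(p-q)$. If $l\ge1$ this forces $y(p-q)>0$. Hence $\lambda_j(p-q)\le0$ for all $j\le l$. Moreover $q+b_{I\cap B}\in-Z_B$, and $\lambda_j(b_i)\le0$ for $i\in I\cap A$ and $j\le l$. Adding gives the claim.

(2) Write $p'=p+\zeta=b_A+c\theta_0$ with $\zeta\in Z_A$. Then $p=(b_A-\zeta)+c\theta_0$ and $b_A-\zeta\in Z_A$, so $c<0$. Since $b_A+b_J=-b_{B\setminus J}\in-Z_B$, the claim follows.
\end{proof}

\section{The balanced variables}

In this section all modules are over $S_1$ and all indices lie in $W$. We attach Koszul complexes to the vertices of the polygons $Q_v$, and use them to describe the truncations of simple modules.

\subsection{Koszul quotients}

\begin{lemma}\label{koszul}
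Let $p\in Q_v$ and $\mu\in L^*$, and suppose that $\xi=\bar v-\delta-p$ maximises $\mu$ on $\nabla$. Put $D=\{i:\mu(b_i)<0\}$. Then $P_v/(X_i:i\in D)$ is generated on $\{p\}$ and vanishes on $\{\mu<\mu(p)\}$.
\end{lemma}

\begin{proof}
Each line contributes to $\nabla$ a segment $[-\beta/2,\beta/2]$, where $\beta$ is the sum of the weights on either of its rays. If $\mu$ is non-zero on the line, use the ray on which $\mu<0$. The contribution of this line to $\xi$ is then $-\beta/2$. Hence
\begin{equation}\label{face}
\xi+\sum_{i\in D}[0,b_i]\subseteq\nabla .
\end{equation}
The generators of the Koszul resolution are the $v+e_I$ with $I\subseteq D$, so they all meet $\{p\}$. Every degree $v'$ occurring in the module has $\mu(\bar v')\ge\mu(\bar v)$, and \eqref{ineq} gives $\mu\ge\mu(p)$ on $Q_{v'}$.
\end{proof}

\begin{lemma}\label{vertex}
Let $Q_v\ne\emptyset$ and $0\le l\le k$. Then $\nu_l$ attains its minimum on $Q_v$ at a unique point $p$. There is a unique flat $F$ such that $\xi=\bar v-\delta-p$ is in the relative interior of the face of $\nabla$ maximising $\nu_l\pi_F$. Put
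\[D_l=\{i:\nu_l\pi_F(b_i)<0\},\qquad E_l(v)=P_v/(X_i:i\in D_l).\]
\begin{enumerate}
\item For $j=l,l+1$, the point $p$ minimises $\lambda_j$ on $Q_v$, and $E_l(v)$ vanishes on $\{\lambda_j<\lambda_j(p)\}$. Moreover $E_l(v)$ is generated on $\{p\}$.
\item For $I\subseteq D_l$ and small $\epsilon>0$, the polygon $Q_{v+e_I}$ contains $p+\epsilon\pi_F(b_i)$ for $i\in I$, and $p-\epsilon\pi_F(b_i)$ for $i\in D_l\setminus I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimising vertex $p$, and let $F$ be the direction space of the smallest face of $\nabla$ containing $\xi$. It is spanned by weights. We have $F\cap\Pi=0$ because $p$ is a vertex, and $F+\Pi=L$ by the choice of $\delta$. So $F$ is a flat.

The tangent cone of $\nabla$ at $\xi$ is invariant under $F$. For $\xi'\in\nabla$ and small $\epsilon>0$ it follows that $p-\epsilon\pi_F(\xi'-\xi)\in Q_v$. Thus $\xi$ maximises $\nu_l\pi_F$. The maximising face has direction space $F$, which gives both uniqueness statements.

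By the sign rules of Section 2.2, $\xi$ also maximises $\lambda_j\pi_F$ for $j=l,l+1$, and $\lambda_j\pi_F(b_i)\ge0$ for $i\notin D_l$. So (1) follows from Lemma \ref{koszul} and \eqref{ineq}. For (2), write
\[\xi+b_I\mp\epsilon\pi_F(b_i)=\bigl(\xi\pm\epsilon(b_i-\pi_F(b_i))\bigr)+(b_I\mp\epsilon b_i).\]
The first bracket lies in the same face as $\xi$, so \eqref{face} applies.
\end{proof}

Write $p(v)$ and $F(v)$ for the point and flat belonging to $l=0$. As $\lambda_0\pi_F$ and $\nu_0\pi_F$ have the same signs on the weights, $p(v)$ is the unique highest point of $Q_v$. With $F=F(v)$,
\begin{equation}\label{top}
y(p(v))=y\pi_F(\bar v-\delta)+h(y\pi_F).
\end{equation}
These heights are irrational and form a discrete set.

For a fixed flat $F$, the face maximising $\nu_l\pi_F$ is the translate by $b_{D_0\setminus D_l}$ of the face maximising $\nu_0\pi_F$. Therefore, taking $F=F(v)$, the degree $v_l=v+e_{D_0\setminus D_l}$ has point $p(v)$ and flat $F(v)$ with respect to $\nu_l$. The map $v\mapsto v_l$ permutes the degrees with non-empty polygon. We put
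\[\Delta_l(v)=E_l(v_l)\bigl[\,|D_0\setminus D_l|\,\bigr].\]

\begin{lemma}\label{rotate}
For $1\le l\le k$, the object $\Delta_{l-1}(v)$ is built from one copy of $\Delta_l(v)$ and shifts of objects $\Delta_l(v')$ with $y(p(v'))<y(p(v))$.
\end{lemma}

\begin{proof}
Put $p=p(v)$ and $O=\{\lambda_l<\lambda_l(p)\}$. Let $\rho$ be the open ray of the line $\partial O$ lying below $p$. Call a degree \emph{low} if it meets $O\cup\rho$.

We claim that if $v''$ is low, then $\sigma_OP_{v''}$ is built from shifts of objects $\Delta_l(v')$ with $p(v')\in\rho$. If $v''$ meets $O$, then $\sigma_OP_{v''}=0$. Otherwise the point of $Q_{v''}$ which minimises both $\lambda_l$ and $\lambda_{l+1}$ lies on $\rho$. So $E_l(v'')$ vanishes on $O$ and all its generators are low. Applying $\sigma_O$ to its Koszul resolution proves the claim by induction on degree.

Both $E_{l-1}(v_{l-1})$ and $E_l(v_l)$ vanish on $O$, so they are fixed by $\sigma_O$. Their Koszul resolutions each contain $P_{v_l}$ once, in cohomological degrees $-|D_{l-1}\setminus D_l|$ and $0$ respectively. It remains to see that all other generators are low.

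For $i\in D_l$, the vector $\pi_F(b_i)$ points from $p$ into $O\cup\rho$. For $i\in D_{l-1}\setminus D_l$, the vector $-\pi_F(b_i)$ points along $\rho$. A subset of $D_{l-1}$ other than $D_{l-1}\setminus D_l$ contains an index of the first kind or omits one of the second. A non-empty subset of $D_l$ contains an index of the first kind. Now apply Lemma \ref{vertex}(2).
\end{proof}

\subsection{Separation}

\begin{lemma}\label{sep}
Let $\Omega\subseteq\Pi$ be a closed convex polyhedron. Let $\Omega^+$ and $\Omega^-$ be its intersections with the two closed half-planes bounded by a line, and put $\Omega^0=\Omega^+\cap\Omega^-$.
\begin{enumerate}
\item If $Y$ is generated on $\Omega^+$, then $\tau_{\Omega^-}Y$ is generated on $\Omega^0$.
\item If $Y$ vanishes on $\Omega^-$, then $\tau_\Omega Y=\tau_{\Omega^+}Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Omega^-=\Omega\cap\{\nu\le c\}$ with $\nu$ linear. It suffices to treat $Y=P_v$, where $v$ meets $\Omega^+$ but not $\Omega^0$. Let $p$ minimise $\nu$ on $Q_v\cap\Omega$. By convexity $\nu(p)>c$. Linear programming duality gives $\mu\in L^*$ such that $\bar v-\delta-p$ maximises $\mu$ on $\nabla$ and $p$ minimises $\nu-\mu$ on $\Omega$. For $p'\in\Omega^-$ we get
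\[\mu(p')\le\mu(p)+\nu(p')-\nu(p)<\mu(p).\]
So $\tau_{\Omega^-}$ kills the module of Lemma \ref{koszul}. The other generators of that module meet $\Omega^+$ and have larger total degree. We conclude by induction on degree.

(2) The object $Y^+=\tau_{\Omega^+}Y$ vanishes on $\Omega^0$. By (1), $\tau_{\Omega^-}Y^+$ is generated on $\Omega^0$. It also vanishes there, so it is zero. Hence the cone of $Y^+\to Y$ vanishes on $\Omega^-$ as well as on $\Omega^+$.
\end{proof}

\begin{lemma}\label{simple}
Let $Q_v\neq\emptyset$.
\begin{enumerate}
\item For every closed convex polyhedron $\Omega$ we have $\tau_\Omega\C_v=\tau_{\Omega\cap Q_v}\C_v$.
\item The object $\tau_\Pi\C_v$ is built from objects $\Delta_0(v')[r]$ with $r\ge0$ and $p(v')\in Q_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $\C_v$ vanishes on every set disjoint from $Q_v$. Let $Q'$ be a convex polygon containing $Q_v$ in its interior. Applying Lemma \ref{sep}(2) to each side of $Q'$ shows that $\tau_\Omega\C_v$ is generated on $\Omega\cap Q'$. Shrinking $Q'$ and using compactness, we find that it is generated on $\Omega\cap Q_v$.

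(2) By (1), $\tau_{\{y\ge s\}}\C_v$ is zero for $s\gg0$ and equals $\tau_\Pi\C_v$ for $s\ll0$. It changes only at the heights \eqref{top}. So $\tau_\Pi\C_v$ is a finite extension of objects $\sigma_{\{y>s\}}\tau_{\{y\ge s\}}\C_v$. Each is built from objects $\sigma_{\{y>s\}}P_{v'}[r]$ with $r\ge0$ and $v'$ meeting $Q_v\cap\{y\ge s\}$. Such an object is zero unless $p(v')$ has height $s$. In that case $p(v')\in Q_v$, and $\sigma_{\{y>s\}}P_{v'}=\Delta_0(v')$ by Lemma \ref{vertex}.
\end{proof}

\section{Caps}

We return to modules over $S$. In this section we introduce the complexes which supplement the free modules, and prove that they are semiorthogonal modulo the free modules meeting $\Gamma$.

\subsection{Gaps and caps}
Let $w=(u,v)$ with $Q_w\ne\emptyset$. The highest point $z=\bar u+p(v)$ of $Q_w$ is the \emph{base} of $w$, and $y(z)$ is its \emph{level}. Let $K(w)$ be the Koszul complex of $P_u\otimes\Delta_0(v)$ on the variables in $A$. Its terms are
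\[P_{u+e_I}\otimes\Delta_0(v)\,[\,|I|\,]\qquad(I\subseteq A).\]
The term indexed by $I$ is generated on the single point $z+b_I$, and we say that it \emph{sits} there. The differential lowers the height of this point. So we can form the subcomplex $K_{<a}(w)$, the quotient $K_{>a}(w)$ and the subquotient $K_{(a,b)}(w)$ given by the terms with the indicated heights.

\begin{definition}
A \emph{gap} of $z$ is a number $a\in[0,\eta]$, different from all $y(z+b_I)$ with $I\subseteq A$, such that $(z+Z_A)\cap\{y=a\}\subseteq\Gamma$. The intersection may be empty. A \emph{cap} is a complex $K_{(a,b)}(w)$, where $a\le b$ are gaps of the base of $w$.
\end{definition}

The base and the flat of $w$ depend only on $\bar w$, so caps are preserved by twisting with $M$.

\begin{proposition}\label{semi}
Let $C=K_{(a,b)}(w)$ be a cap with base $z$. Let $w'$ have base $z'$ with $y(z')\le y(z)$, and let $a'$ be a gap of $z'$. Then
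\[\RHom(C,\sigma_\Gamma K_{>a'}(w'))\]
is concentrated in degree zero, and it vanishes unless $z'=z$ and $a'<b$.
\end{proposition}

To prove this we compute $\sigma_\Gamma$ by truncating along the half-planes $H_l$ one after another. Each truncation splits off explicit modules, and their levels never exceed that of $w'$.

\subsection{Standard objects}
For a set $J$ of planar indices put
\[N_J(u)=\Bigl(P_{u+e_{J\cap A}}\big/\bigl(X_i:i\in(A\setminus J)\cup(B\cap J)\bigr)\Bigr)\bigl[\,|J\cap A|\,\bigr],\]
a shifted $S_0$-module. For $0\le l\le k$, let $J_l$ be the set of planar indices of time at most $l$. The \emph{standard objects} are
\[N_l(w)=N_{J_l}(u)\otimes\Delta_l(v).\]
In particular $N_0(w)\cong K(w)$. The \emph{apex} of $N_l(w)$ is $p=z+b_{J_l\cap A}$, where $z$ is the base of $w$.

Up to shift, $N_l(w)$ is the quotient of a free module by the variables with $\nu_l\pi_F(b_i)<0$, where $F=F(v)$. Lemma \ref{vertex} gives the following properties.
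\begin{itemize}
\item[(N1)] It vanishes on $\{\lambda_j<\lambda_j(p)\}$ for $j=l,l+1$.
\item[(N2)] It is generated on the set of points $p+b_I$, where $I$ consists of planar indices with $\nu_l(b_i)<0$. These points have height at most $y(z)+\eta$, and satisfy $\lambda_{l+1}\le\lambda_{l+1}(p)$.
\item[(N3)] Every $P_{w^*}$ with $Q_{w^*}\neq\emptyset$ has such a quotient. Its apex lies in $Q_{w^*}$ and minimises both $\lambda_l$ and $\lambda_{l+1}$ there.
\end{itemize}

\begin{lemma}\label{switch}
If $J\subseteq J_l$ and $j\le l$, then $N_J(u)\otimes\Delta_j(v)$ is built from one copy of $N_l(w)$ and shifts of objects $N_l(w')$ of smaller level.
\end{lemma}

\begin{proof}
If $i\in A\setminus J$, then $N_J(u)$ is an extension of $N_{J\cup\{i\}}(u)$ and $N_{J\cup\{i\}}(u-e_i)[-1]$. If $i\in B\setminus J$, the filtration by powers of $X_i$ builds it from the objects $N_{J\cup\{i\}}(u+ce_i)$, $c\ge0$, each taken once. In both cases all pieces but the first have smaller $y(\bar u)$. Repeat this until $J=J_l$, and use Lemma \ref{rotate} on the second factor.
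\end{proof}

\begin{lemma}\label{sweep}
If $Y$ is generated on $\Gamma_l$, then $\tau_\Gamma Y=\tau_{H_{k+1}}\cdots\tau_{H_{l+1}}Y$.
\end{lemma}

\begin{proof}
None of these functors changes the cohomology in degrees meeting $\Gamma$. So it suffices to show that $\tau_{H_{l+1}}P_{w^*}$ is generated on $\Gamma_{l+1}$ whenever $w^*$ meets $\Gamma_l$. Let $p\in H_l$ be the apex given by (N3).

Suppose that $p\in H_{l+1}$, and take $p'\in Q_{w^*}\cap\Gamma_l$. If $p'\notin H_{l+1}$, the segment from $p'$ to $p$ enters $H_{l+1}$ at a point in the closure of $H_l\setminus H_{l+1}$. This point lies in $\Gamma_l$ by Lemma \ref{plane}(1). Either way $w^*$ meets $\Gamma_{l+1}$, and there is nothing to prove.

Suppose that $p\notin H_{l+1}$. By (N1), $\tau_{H_{l+1}}$ kills the quotient in (N3). By (N2) and Lemma \ref{plane}(1), all generators of that quotient meet $\Gamma_l$. We conclude by induction on degree.
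\end{proof}

\begin{lemma}\label{pair}
Let $C=K_{(a,b)}(w)$ be a cap with base $z$. Let $N=N_l(w')$ have base $z'$ and apex $p\notin H_{l+1}$, with $y(z')\le y(z)$. Then $\RHom(C,N)$ is concentrated in degree zero, and it vanishes unless $z'=z$ and $a<y(p)<b$.
\end{lemma}

\begin{proof}
By (N1), only terms of $K(w)$ sitting in $(z+Z_A)\setminus H_{l+1}$ have maps to shifts of $N$. This set is convex and disjoint from $\Gamma$, so it has no point of height $a$ or $b$. Therefore either $\RHom(C,N)=0$, or the set lies between these two heights and $\RHom(C,N)\cong\RHom(K(w),N)$. If $z'=z$, the set contains $p$. It remains to compute $\RHom(K(w),N)$.

Let $F$ be the flat of $w$, and $I^+=\{i:y\pi_F(b_i)>0\}$. Then $K(w)$ is the Koszul complex of $P_w$ on the variables in $I^+$. If $\RHom(K(w),P_{w^*})\neq0$, then $w+e_{I^+}-w^*$ is the degree of a monomial in the other variables. Hence
\[y\pi_F(\bar w^*)\ge y\pi_F(\bar w)+\eta+2h(y\pi_F).\]
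By \eqref{ineq} and \eqref{top}, all points of $Q_{w^*}$ then have height at least $y(z)+\eta$. So (N2) gives $\RHom(K(w),N)=0$ if $y(z')<y(z)$.

Suppose that $y(z')=y(z)$, and let $F'$ be the flat of $w'$. By \eqref{top}, $(y\pi_F-y\pi_{F'})(\delta)$ is rational, so $y\pi_F=y\pi_{F'}$. No non-zero $\pi_F(b_i)$ has height zero, so $F'=F$. Now $\RHom(K(w),N)$ is a tensor product with one factor for each variable. For $i\in I^+$ the factor vanishes unless $w_i=w_i'$, when it lies in degree $0$, or $w_i=w_i'-1$. For $i\notin I^+$ it lies in degree $0$ and vanishes unless $w_i\ge w'_i$. If the product is non-zero, every summand of
\[0=y(z)-y(z')=\sum_i(w_i-w_i')\,y\pi_F(b_i)\]
is non-positive. So $w_i=w_i'$ whenever $b_i\notin F$. Thus the product lies in degree zero, and $z-z'=\pi_F(\bar w-\bar w')=0$.
\end{proof}

\subsection{Proof of Proposition \ref{semi}}
For $0\le l\le k$ put
\[\Phi_l(Y)=\RHom\bigl(C,\ \cone(\tau_{H_{k+1}}\cdots\tau_{H_{l+1}}Y\to Y)\bigr),\]
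and let $\Phi_{k+1}=0$. We claim that, for $w''$ of level at most $y(z)$, the complex $\Phi_l(N_l(w''))$ is either zero or isomorphic to $\RHom(C,N_j(w''))$ for some $j\ge l$ such that the apex of $N_j(w'')$ is outside $H_{j+1}$. By Lemma \ref{pair}, it is then zero if the level is smaller than $y(z)$.

We use descending induction on $l$. If the apex of $N_l(w'')$ is outside $H_{l+1}$, then $\tau_{H_{l+1}}N_l(w'')=0$ and we take $j=l$. Otherwise $N_l(w'')$ is generated on $H_{l+1}$ by (N2), so $\Phi_l$ and $\Phi_{l+1}$ agree on it. For $l=k$ this gives zero. For $l<k$, Lemma \ref{switch} and the induction hypothesis give $\Phi_{l+1}(N_l(w''))\cong\Phi_{l+1}(N_{l+1}(w''))$. The claim follows.

If $a'<y(z')$, then $K_{>a'}(w')=N_0(w')$ is generated on $\Gamma_0$. The proposition then follows from the claim and Lemmas \ref{sweep} and \ref{pair}.

Let $a'>y(z')$. For each $I\subseteq A$ with $y(z'+b_I)>a'$, let $I_0$ be the shortest initial segment of $I$ with the same property. Let $i$ be the last element of $I_0$ and $l$ its time, and put $J=\{i'\in A:i'\le i\}$. The sets $I$ giving the same $I_0$ are the $I_0\cup I'$ with $I'\subseteq A\setminus J$. They form an interval in the lexicographic order on indicator vectors, and the differential lowers this order. So $K_{>a'}(w')$ is a finite extension of the objects
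\[Y(I_0)=N_J(u'-e_{J\setminus I_0})\otimes\Delta_0(v')\,[-|J\setminus I_0|\,].\]

The segment from $z'+b_{I_0}-b_i$ to $z'+b_{I_0}$ crosses height $a'$. It does so inside $\Gamma$, since $a'$ is a gap. For $j\le l$, the functional $\lambda_j$ is non-positive on $b_i$ and on the weights in $A\setminus J$. Hence $Y(I_0)$ is generated on $\Gamma_l$. By Lemmas \ref{sweep} and \ref{switch} and the claim,
\[\RHom(C,\sigma_\Gamma Y(I_0))=\Phi_l(Y(I_0))\cong
\begin{cases}\Phi_l(N_l(w'))&\text{if }I_0=J,\\0&\text{otherwise.}\end{cases}\]
At most one $I_0$ is an initial segment of $A$. For that one, the apex of $N_j(w')$ has height at least $y(z'+b_J)>a'$ for every $j\ge l$. The claim and Lemma \ref{pair} finish the proof. \qed

\section{Projective objects}

We now turn the caps into complexes without higher extensions, and then bound their generators on the left.

The \emph{normalisation} of a cap $C=K_{(a,b)}(w)$ with base $z$ is $C$ if $a<y(z)$, and $C[-1]$ if $a>y(z)$. In the second case $C$ has no term with $I=\emptyset$, so normalised caps lie in $\cD^{\le0}$. Let $\cU$ be the closure, under extensions and $[1]$, of the normalised caps and the $P_w$ with $w$ meeting $\Gamma$. Its objects are perfect, lie in $\cD^{\le0}$, and are generated on the strip.

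\begin{definition}
A perfect complex $V$ is \emph{$\cU$-projective} if it is generated on the strip and $\Hom(V,Y[r])=0$ for all $Y\in\cU$ and $r>0$.
\end{definition}

Call a perfect complex $V$ \emph{clean} if $\Hom(V,P_w[r])=0$ for all $r>0$ and all $w$ meeting $\Gamma$. For $Y\in\cD^{\le0}$, the object $\tau_\Gamma Y$ is built from non-negative shifts of these $P_w$. So for clean $V$,
\begin{equation}\label{clean}
\Hom(V,Y[r])\cong\Hom(V,\sigma_\Gamma Y[r])\qquad(Y\in\cD^{\le0},\ r>0).
\end{equation}

\subsection{Removing extensions}

\begin{proposition}\label{glue}
There are finitely many objects of $\cU$ with the following property. Let $\cT$ be the closure, under finite sums and summands, of their $M$-twists and the $P_w$ with $w$ meeting $\Gamma$. Then all objects of $\cT$ are $\cU$-projective. Moreover, a perfect complex $V$ generated on the strip is $\cU$-projective if and only if $\Hom(V,\cT[r])=0$ for all $r>0$.
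\end{proposition}

\begin{proof}
For each base $z$, choose one gap in each component of $\R\setminus\{y(z+b_I):I\subseteq A\}$ which contains a gap. Every cap is an extension of caps between consecutive chosen gaps. So the normalisations of these, with the $P_w$ meeting $\Gamma$, generate $\cU$. We may discard the caps all of whose terms sit in $\Gamma$.

For a remaining cap $K_{(a,b)}(w)$, the set $z+Z_A$ has a point in the strip outside $\Gamma$. It also has a point of height $a$ or $b$, because its heights fill an interval of length $\eta$. So it meets the right-hand boundary of $\Gamma$, which is compact. Hence only finitely many caps remain, up to twisting by $M$.

Group their normalisations into families $\cC_1,\dots,\cC_s$ according to $(z,a,b)$. Order the families by decreasing $y(z)$, then arbitrarily by $z$, and then by increasing $a$. Apply Proposition \ref{semi} to the triangle $K_{(a',b')}\to K_{>a'}\to K_{>b'}$. For $C\in\cC_i$ and $C'\in\cC_j$ we find that
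\begin{equation}\label{order}
\RHom(C,\sigma_\Gamma C')\text{ is zero if }i<j,\text{ and lies in degree zero if }i=j.
\end{equation}

Any $V\in\cU$ can be made clean. Take the largest $r>0$ for which some $\Hom(V,P_w[r])$ with $w$ meeting $\Gamma$ is non-zero. Replace $V$ by the fibre of a left approximation by these $P_w[r]$. This lowers $r$, stays within $\cU$, and does not change $\RHom(V,\sigma_\Gamma(-))$.

Now start with $V=C\in\cC_i$, and do the following for $j=i-1,\dots,1$. Make $V$ clean. If $\Hom(V,\sigma_\Gamma\cC_j[r])\ne0$ for some $r>0$, take the largest such $r$. Replace $V$ by the fibre of a left approximation $V\to C'[r]$, where $C'$ is a sum of objects of $\cC_j$. By \eqref{clean} and \eqref{order}, the new object has no maps to $\sigma_\Gamma\cC_j[r']$ for $r'\ge r$. Its maps to shifts of $\sigma_\Gamma\cC_{j'}$ with $j'>j$ are unchanged. Repeat until no $r>0$ is left, and pass to the next $j$.

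After a final cleaning we have an object $V_C\in\cU$, which is $\cU$-projective by \eqref{clean}. By construction, $C$ is an extension of $V_C$ and positive shifts of earlier caps and of free modules meeting $\Gamma$. Take these $V_C$, for one $C$ in each $M$-orbit. The last assertion follows by induction on $i$.
\end{proof}

\subsection{Key lemma}
Call a degree \emph{left} if it meets the strip but does not meet $\Gamma'$. A left degree meets $\Gamma$.

\begin{lemma}\label{key}
If $V$ is $\cU$-projective and $w$ is left, then $\Hom(V,\mathfrak mP_w[r])=0$ for all $r>0$.
\end{lemma}

\begin{proof}
Put $\Psi=\RHom(V,\sigma_\Gamma(-))$, and call $Y$ \emph{good} if $\Psi(Y)$ has cohomology only in negative degrees. The functor $\Psi$ kills objects generated on $\Gamma$ and objects vanishing on the strip. Objects of $\cU[1]$ are good by \eqref{clean}, and so is anything built from good objects. Since $\Psi(P_w)=0$, by \eqref{clean} it suffices to show that $\C_w$ is good.

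Write $w=(u,v)$. For $u'\in\Z^m$ define
\[\Omega(u')=Q_v\cap\{y\le\eta-y(\bar u')\},\qquad\Theta(u')=P_{u'}/(X_i:i\in B).\]
Let $\Sigma$ be the set of $(u',v')$ such that $v'$ meets $\Omega(u')$. The generators of $\Theta(u')$ have height at most $y(\bar u')$, and the degrees occurring in it have height at least $y(\bar u')$. Therefore
\begin{equation}\label{theta}
\tau_\Sigma(\Theta(u')\otimes Y)=\Theta(u')\otimes\tau_{\Omega(u')}Y.
\end{equation}
By Lemma \ref{simple}(1), $\Theta(u')\otimes\sigma_{\Omega(u')}\C_v$ vanishes on $\{y\le\eta\}$. As $\C_u$ is an extension of shifts of the $\Theta(u+e_I)$ with $I\subseteq A$, we see that $\sigma_\Sigma\C_w$ vanishes on the strip.

So it suffices to treat $\tau_\Sigma\C_w=\tau_\Sigma(\C_u\otimes\tau_\Pi\C_v)$. By Lemma \ref{simple}(2), we must show that
\[\tau_\Sigma(\C_u\otimes\Delta_0(v'))\]
is good whenever $p(v')\in Q_v$. Put $w'=(u,v')$. Its base $z$ lies in $Q_w$, so $z\notin\Gamma'$.

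The object $\C_u\otimes\Delta_0(v')$ is the Koszul complex of $K(w')$ on the variables in $B$. Let $Y$ be the subcomplex coming from $K_{<\eta}(w')$. The quotient is an extension of shifts of objects $\Theta(u+e_I)\otimes\Delta_0(v')$ with $y(z+b_I)>\eta$. For such $I$, Lemma \ref{sep}(1) shows that $\tau_{\Omega(u+e_I)}\Delta_0(v')$ is generated on the set of $p\in Q_v$ with $y(\bar u+p+b_I)=\eta$. Each such $p$ has $\bar u+p\notin\Gamma'$, so $\bar u+p+b_I+b_J\in\Gamma$ for all $J\subseteq B$ by Lemma \ref{plane}(2). By \eqref{theta}, the image of the quotient under $\tau_\Sigma$ is generated on $\Gamma$, and hence is good.

The generators of $Y$ lie in $\Sigma$, so $\tau_\Sigma Y=Y$. It is an extension of the objects
\[Y_J=K_{<a_J}(w'+e_J)\,[\,|J|\,],\qquad J\subseteq B,\quad a_J=\eta+y(b_J).\]
By Lemma \ref{plane}(2), $a_J$ is a gap of the base $z+b_J$. There are three cases.

\emph{Case 1: $y(z+b_J)<0$.} Then $K(w'+e_J)$ vanishes on the strip by (N1), and $\eta$ is a gap. So $\Psi$ takes the same value on $Y_J$ as on $K_{(a_J,\eta)}(w'+e_J)[\,|J|-1]$. This is zero for $J=\emptyset$. Otherwise it lies in $\cU[1]$, because $a_J>y(z+b_J)$.

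\emph{Case 2: $y(z+b_J)>0$ and $J\neq\emptyset$.} Then $0$ is a gap, and $Y_J=K_{(0,a_J)}(w'+e_J)[\,|J|\,]$ lies in $\cU[1]$.

\emph{Case 3: $y(z)>0$ and $J=\emptyset$.} If $y(z)>\eta$ then $Y_\emptyset=0$. Otherwise $z$ lies strictly to the left of the segment $[0,b_A]$, so it is interior to $\Gamma$. Thus $a=y(z)+\epsilon$ is a gap for small $\epsilon>0$. Then $Y_\emptyset$ is an extension of a term sitting at $z\in\Gamma$ and of $K_{(a,\eta)}(w')\in\cU[1]$.

In all cases $Y_J$ is good.
\end{proof}

Let $\cT_0$ consist of the objects of $\cT$ having no summand $P_w$ with $w$ left. The degrees meeting both $\Gamma$ and $\Gamma'$ have bounded image in $L$. So $\cT_0$ has finitely many indecomposable objects up to twisting by $M$.

\begin{corollary}\label{right}
Every $V\in\cT_0$ is generated on $\Gamma'$.
\end{corollary}

\begin{proof}
We must show that $\RHom(V,\C_w)=0$ for $w$ left. There is no cohomology in negative degrees, since $V\in\cD^{\le0}$. By Lemma \ref{key} there is none in positive degrees, and every map $V\to\C_w$ lifts to $P_w$. If the map is non-zero, the lift is surjective on $H^0$. It then splits, contrary to the definition of $\cT_0$.
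\end{proof}

\section{Non-commutative crepant resolutions}

In this last section we restrict the objects of $\cT_0$ to a small stacky resolution and prove the two theorems of the introduction.

\subsection{The stack}
Let $G=\Hom(\Cl(R),\C^*)$ act on $\C^n=\Spec S$. For $\zeta\in\C^n$, let $c(\zeta)\subseteq L$ be the cone spanned by the $b_i$ with $\zeta_i\ne0$. Let $\mathcal M$ be the finite set of $\mu\in L^*$ with $\mu(\theta_0)=1$ whose kernel is spanned by weights. Choose a rational $\theta_1\in L$ near $(0,1)\in\Pi$ such that
\begin{itemize}
\item $y\pi_F(\theta_1)>0$ for every flat $F$;
\item $\theta_1$ lies in no proper subspace spanned by $\theta_0$ and weights;
\item the numbers $\mu(\theta_1)$, $\mu\in\mathcal M$, are distinct.
\end{itemize}
Put
\[U_1=\{\zeta:\theta_1\in c(\zeta)+\R\theta_0\},\qquad U=\{\zeta\in U_1:\theta_0\in c(\zeta)\},\qquad\cX=[U/G].\]
Then $U$ is the semistable locus of the generic character $\theta_1+N\theta_0$, $N\gg0$. So $\cX$ is the stack of a simplicial subdivision, without new rays, of the cone of $\Spec R$ \cite[Chapter 14]{CLS}. There are monomials $f_1,\dots,f_q$ without common zero on $U$ whose degrees in $L$ are positive multiples of $\theta_0$.

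A \emph{tilting bundle} is a vector bundle with no higher self-extensions whose right orthogonal in the derived category of quasi-coherent sheaves is zero. We use two published results.

\begin{theorem}[{\cite[Proposition 3.3]{SV3}}]\label{svdb}
Let $\Spec R$ be a Gorenstein affine toric variety, and take the stack of a simplicial subdivision of its cone without new rays. The endomorphism algebra of any tilting bundle on this stack is an NCCR of $R$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{HLS}}]\label{hls}
Let a torus act on $\C^n$ with quasi-symmetric weights $c_i$ which span its real character space. Take a translate of $\frac12\sum[0,c_i]$ with no character on its boundary, and a stability parameter lying in no proper subspace spanned by weights. Then the free modules indexed by the characters in this translate restrict to a tilting bundle on the semistable quotient stack, and restriction preserves the morphisms between them.
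\end{theorem}

We apply Theorem \ref{hls} to the subtorus $G_1\subset G$ with real character space $L/\R\theta_0$. Its weights are quasi-symmetric, because the planar weights map to a single line and sum to zero. The semistable locus of $\theta_1$ is $U_1$. The degrees meeting the strip are exactly those mapping into a certain translate of the zonotope in the theorem. By the choice of $\delta$, this translate has no character on its boundary.

\begin{lemma}\label{window}
If $Y\in\cU$ and $w$ meets $\Gamma'$, then $Y_w\to R\Gamma(U,Y)_w$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Theorem \ref{hls}, this holds with $U_1$ in place of $U$. So we must show that the local cohomology of $Y$ along $U_1\setminus U$ vanishes in degree $w$. We may assume that $Y$ is a cap or a free module meeting $\Gamma$.

For $\zeta\in U_1\setminus U$ there is a largest $t$ with $\theta_1+t\theta_0\in c(\zeta)$. Choose $\mu\in L^*$ with $\mu(\theta_0)=1$ which is non-positive on $c(\zeta)$ and zero at this point. Then $t=-\mu(\theta_1)$, and $\mu\in\mathcal M$ by the choice of $\theta_1$. The sets $\{t\le\text{const}\}$ are closed in $U_1$, so they stratify $U_1\setminus U$.

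The stratum of $\mu$ is the coordinate subspace $\{X_i=0:\mu(b_i)>0\}$, intersected with the union of the open sets $\{\prod_{i\in J}X_i\neq0\}$. Here $J$ runs over the sets of indices such that
\[\mu(b_i)=0\ \ (i\in J),\qquad\theta_1\in\sum_{i\in J}\R_{\ge0}b_i+\R\theta_0 .\]
By the \v{C}ech complex, it suffices to show that $(Y\otimes^{\mathbf L}_SH)_w=0$, where $H$ is the top local cohomology of $S$ along this subspace, with the variables in $J$ inverted.

On the degrees of $H$, the functional $\mu$ is at most
\[-\sum_{i=1}^n\max(0,\mu(b_i))=\min_{\Gamma'}\mu-\max_\Gamma\mu-2h(\mu).\]
A degree $w'$ meeting $\{\mu\le\max_\Gamma\mu\}$ has $\mu(\bar w'-\delta)\le\max_\Gamma\mu+h(\mu)$. On the other hand $\mu(\bar w-\delta)>\min_{\Gamma'}\mu-h(\mu)$, the inequality being strict by the choice of $\delta$. So $(P_{w'}\otimes H)_w=0$ for all such $w'$. This settles the case of a free module.

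Let $Y$ be a cap, with flat $F$. As $y\pi_F(\theta_1)>0$, some $i\in J$ has $y\pi_F(b_i)>0$. If $i\in W$, then inverting $X_i$ kills the factor $\Delta_0$, and hence kills $Y$. If $i\in A$, filter the terms of $Y$ by $|I\setminus\{i\}|$. After inverting $X_i$, the terms indexed by $I\setminus\{i\}$ and $I\cup\{i\}$ cancel if both are present. If only one is present, the segment joining their points crosses the height of a gap, and so meets $\Gamma$. Since $\mu$ is constant on this segment, the surviving term is generated on $\{\mu\le\max_\Gamma\mu\}$. The previous paragraph now applies.
\end{proof}

\begin{lemma}\label{dual}
If $V$ is $\cU$-projective, then the restriction to $U$ of its derived dual $V^\vee$ has no cohomology sheaves in positive degrees.
\end{lemma}

\begin{proof}
For $r>0$ and $w$ meeting $\Gamma$, we have $H^r(V^\vee)_{-w}=\Hom(V,P_w[r])=0$. If $w$ meets the strip, then $w-N\deg f_j$ meets $\Gamma$ for $N\gg0$. So $H^r(V^\vee[f_j^{-1}])_{-w}=0$ for all $w$ meeting the strip.

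Now $V^\vee[f_j^{-1}]$ is a bounded complex of projective modules generated in these degrees $-w$. If its last term is in positive cohomological degree, the last differential is therefore surjective and can be split off. Repeating this proves the lemma.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorems \ref{tilt} and \ref{main}]
Let $T$ be the direct sum of representatives of the indecomposable objects of $\cT_0$ modulo twisting by $M$. We show that $T|_\cX$ is a tilting bundle. Theorem \ref{main} then follows from Theorem \ref{svdb}.

The complex $T$ is perfect and lies in $\cD^{\le0}$. Together with Lemma \ref{dual}, this shows that $T|_U$ is a vector bundle. By Corollary \ref{right} and Lemma \ref{window},
\[\Ext^r_\cX(T,T)=\bigoplus_{w\in M}\Hom(T,T(w)[r]),\]
and this vanishes for $r>0$ by Proposition \ref{glue}.

It remains to prove generation. Let $w$ meet $\Gamma'$, and put $V_0=P_w$. This object is $\cU$-projective because $\cU\subseteq\cD^{\le0}$. We construct triangles
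\[V_j\xrightarrow{\ g\ }T_j\longrightarrow V_{j+1}\]
with $T_j\in\cT_0$, in which every $V_j$ is $\cU$-projective and generated on $\Gamma'$. Given $V_j$, let $g$ be a left approximation by $\cT$ for which $T_j$ has as few indecomposable summands as possible. The long exact sequence and Proposition \ref{glue} show that its cone $V_{j+1}$ is $\cU$-projective.

Suppose that $T_j$ has a summand $P_{w'}$ with $w'$ left, and let $\pi\colon T_j\to P_{w'}$ be the projection. As $w'$ is not a generator of $V_j$, the map $\pi g$ factors through $\mathfrak mP_{w'}$. By Lemma \ref{key} for $V_{j+1}$, this factorisation extends to $T_j$. We obtain $\pi'\colon T_j\to\mathfrak mP_{w'}\to P_{w'}$ with $(\pi-\pi')g=0$. But $\pi-\pi'$ is the identity on the summand $P_{w'}$. So $g$ factors through a proper summand of $T_j$, a contradiction. Thus $T_j\in\cT_0$, and $V_{j+1}$ is generated on $\Gamma'$ by Corollary \ref{right}.

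Composing the connecting maps gives a map $V_j[-j]\to P_w$, whose cone is an extension of shifts of $T_0,\dots,T_{j-1}$. On $\cX$ this map is an element of $H^j(\cX,V_j^\vee\otimes P_w)$. By Lemma \ref{dual}, that group is zero once $j$ exceeds the cohomological dimension of $U$. So $P_w|_\cX$ is a summand of the cone, and lies in the thick subcategory generated by $T|_\cX$.

The Koszul complex of $f_1,\dots,f_q$ is exact on $U$. Applying it repeatedly expresses any $P_w$ meeting the strip in terms of free modules meeting $\Gamma'$. So a complex on $\cX$ which is right orthogonal to $T$ is right orthogonal to all $P_w$ meeting the strip. Its direct image on $U_1$, viewed as a $G_1$-equivariant complex, is then zero by Theorem \ref{hls}. Hence the complex itself is zero.
\end{proof}

\end{document}
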